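\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{mthm}{Main Theorem}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\F}{\mathbb{F}_2}
\newcommand{\tM}{\widetilde{M}}
\newcommand{\mB}{\mathcal{B}}
\newcommand{\mE}{\mathcal{E}}
\newcommand{\mF}{\mathcal{F}}
\newcommand{\mK}{\mathcal{K}}
\newcommand{\mM}{\mathcal{M}}
\newcommand{\mN}{\mathcal{N}}
\newcommand{\mU}{\mathcal{U}}
\newcommand{\mW}{\mathcal{W}}
\newcommand{\mX}{\mathcal{X}}
\newcommand{\mY}{\mathcal{Y}}
\newcommand{\oti}{\otimes}
\newcommand{\vep}{\varepsilon}
\newcommand{\vph}{\varphi}
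\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Cnd}{Cnd}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title{Central triviality of endomorphisms of arbitrary index}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that an endomorphism of a hyperfinite factor is centrally trivial exactly when it is implemented by a Hilbert space in the core. Neither finite index nor a conditional expectation is assumed. This extends theorems of Kawahigashi--Sutherland--Takesaki and Masuda--Tomatsu. We also construct non-hyperfinite factors, with any prescribed flow of weights, for which the same characterization holds.
\end{abstract}

\maketitle

\section{Introduction}

This paper has two aims. The first is to determine all centrally trivial endomorphisms of a hyperfinite factor, with no restriction on the index. The second is to decide whether the resulting description characterizes hyperfiniteness.

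Central triviality, together with approximate innerness, underlies the classification of group actions begun by A.~Connes \cite{C2}. For hyperfinite factors, Connes announced that the centrally trivial automorphisms are the inner perturbations of extended modular automorphisms, and Y.~Kawahigashi, C.~E.~Sutherland and M.~Takesaki proved it \cite{KST}. T.~Masuda and R.~Tomatsu \cite{MT} characterized both properties for endomorphisms of finite index. The half of their main theorem that concerns us \cite[Theorem 4.12]{MT} says that such an endomorphism is centrally trivial if and only if it is modular in the sense of M.~Izumi \cite{Iz}. In their closing remark they propose extending this to endomorphisms of infinite index that have left inverses.

We carry out this extension, and we dispense with left inverses as well. Let $\Cnd(M)$ be the set of all endomorphisms $\rho$ of a factor $M$ such that $\rho(x_\nu)-x_\nu\to0$ strongly* for every centralizing sequence $(x_\nu)_\nu$. Let $\End(M)_{\rm m}$ be the set of all endomorphisms of the form
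\[
\rho(x)=\sum_{i=1}^nV_ixV_i^*,\qquad 1\leq n\leq\infty,
\]
where the $V_i$ are isometries in the core $\tM$ with $\sum_iV_iV_i^*=1$. We call them modular. Those of finite index are exactly Izumi's modular endomorphisms. Every $\rho$ has a largest modular summand, whose support is a projection $e_\rho\in\rho(M)'\cap M$. We write $F^M$ for the flow of weights. Our results are summarized as follows (Theorems \ref{thm:hyp} and \ref{thm:nonhyp}, Propositions \ref{prop:cocycle} and \ref{prop:left}).

\begin{mthm}
Let $M$ be a hyperfinite factor.
\begin{enumerate}
\item $\Cnd(M)=\End(M)_{\rm m}$.
\item For every $\rho\in\End(M)$ there is a centralizing sequence of unitaries $(u_\nu)_\nu$ such that $\rho(u_\nu)au_\nu^*\to e_\rho a$ $\sigma$-weakly for all $a\in M$.
\item If $M$ is infinite, the centrally trivial sectors are parametrized by $\bigsqcup_{1\leq n\leq\infty}H^1(F^M,U(n))$. Those with a left inverse are precisely the direct sums of modular sectors of finite index.
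\end{enumerate}
Moreover, there is a type II$_1$ factor $P$ containing $L(\F)$ such that the same statements hold for $P$, and for $P\oti Q$ whenever $Q$ is an infinite hyperfinite factor.
\end{mthm}

Statement (3) settles the problem of \cite{MT}. In particular, an irreducible centrally trivial endomorphism with a left inverse automatically has finite index. Every non-zero bimodule over an infinite factor comes from an endomorphism, so (1) describes all centrally trivial bimodules. Some assumption on $M$ is needed, because every endomorphism of a full factor is centrally trivial. The last assertion shows that hyperfiniteness is nevertheless not necessary, whatever the flow of weights.

Let us mention other related work. Centrally trivial bimodules over type II$_1$ factors were studied by Q.~Chen, C.~Jones and D.~Penneys, who showed that they are inner over the hyperfinite one \cite[Example 4.12]{CJP}. In type III, the closest later result is A.~Marrakchi's computation of the relative bicentralizer of an amenable subalgebra \cite[Theorem E]{Mar}, recently extended to arbitrary subalgebras \cite{OAI,Zh}. Those theorems concern inclusions with expectation, which correspond to endomorphisms with left inverses. H.~Ando and I.~Goldbring \cite{AG} and M.~Ma \cite{Ma} found non-hyperfinite type II$_1$ factors with $(M'\cap M^\omega)'\cap M^\omega=M$. Unlike $P$, their factors have non-inner centrally trivial bimodules (Remark \ref{rem:last}).

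Our proof of (1) treats all types at once, and it uses neither the theorems of \cite{KST,MT} nor relative bicentralizers. From the classification of hyperfinite factors we take only the fact that they come from hyperfinite equivalence relations. Cutting a density into narrow spectral bands, as we do, is a familiar device in modular theory (cf.\ \cite{CS,Ha2}). The construction of $P$ borrows the canonical completion and retraction of F.~Haglund and D.~Wise \cite{HW}, in the ``walker and imitator'' form of S.~Shepherd \cite{Sh}.

\section{Centrally trivial parts of bimodules}

We begin with notation. Hilbert spaces are separable, and von Neumann algebras other than central sequence algebras have separable preduals. For $\chi\in M_*$ and $a\in M$ we put $a\chi=\chi(\,\cdot\,a)$ and $\chi a=\chi(a\,\cdot\,)$. For a faithful normal positive functional $\psi$, we write $M_\psi$ for its centralizer and $\xi_\psi$ for its vector in the positive cone of $L^2(M)$.

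A \emph{homomorphism of} $M$ is a normal $*$-homomorphism $M\to M$, not necessarily unital. The unital ones form $\End(M)$, and their unitary equivalence classes are the sectors. A \emph{left inverse} of $\rho\in\End(M)$ is a faithful normal unital completely positive map $\phi$ on $M$ such that $\phi\circ\rho=\id$.

\subsection{Centralizing sequences}

A bounded sequence $(x_\nu)_\nu$ in $M$ is \emph{centralizing} if $\|[x_\nu,\chi]\|\to0$ for all $\chi\in M_*$. For a finite set $\mF\subset M_*$ and $\delta>0$, we put
\[
\mU(\mF,\delta)=\{u\in U(M)\mid\|[u,\chi]\|<\delta\text{ for all }\chi\in\mF\}.
\]
We use the following standard facts, for which see \cite[\S2]{C1} and \cite[\S1.1]{C2}. In the first two, $(x_\nu)_\nu$ is centralizing.
\begin{enumerate}
\item[(C1)] $[x_\nu,a]\to0$ strongly* for $a\in M$, and $\|x_\nu\xi-\xi x_\nu\|\to0$ for $\xi\in L^2(M)$.
\item[(C2)] $\sigma_t^\psi(x_\nu)-x_\nu\to0$ strongly* for every faithful normal state $\psi$ and $t\in\R$.
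\item[(C3)] For a free ultrafilter $\omega$, the central sequence algebra $M_\omega$ is a von Neumann algebra, and its projections are represented by sequences of projections.
\end{enumerate}
By passing to subsequences, one sees that the notions below are unchanged if limits along $\omega$ are used, as in \cite{MT}.

\subsection{Centrally trivial vectors}

Let $M$ be a factor and $H$ a normal Hilbert $M$-bimodule. For $u\in U(M)$, we write $\Ad u$ for the unitary $\xi\mapsto u\xi u^*$ on $H$.

\begin{defn}
We denote by $H^{\rm c}$ the set of $\xi\in H$ such that $\|x_\nu\xi-\xi x_\nu\|\to0$ for every centralizing sequence $(x_\nu)_\nu$.
\end{defn}

By (C1), $H^{\rm c}$ is a closed subbimodule.

\begin{prop}\label{prop:limit}
There is a centralizing sequence of unitaries $(u_\nu)_\nu$ such that $\Ad u_\nu$ converges weakly to the projection onto $H^{\rm c}$.
\end{prop}
\begin{proof}
Let $\mK$ be the intersection of the weak closures of the sets $\Ad\mU(\mF,\delta)$. By separability, $\mK$ is the set of weak limits of $\Ad u_\nu$ along centralizing sequences of unitaries. It is weakly compact. It is a semigroup, because $\mU(\mF,\delta/2)^2\subset\mU(\mF,\delta)$ and multiplication is separately weakly continuous.

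Each element of $\mK$ fixes $H^{\rm c}$ pointwise, is a bimodule map by (C1), and lies in the von Neumann algebra generated by the two actions of $M$. Hence $\mK$ is commutative, and by compactness it contains a smallest projection $C$. It remains to show that every $\xi\in CH$ lies in $H^{\rm c}$.

Let $(p_\nu)_\nu$ be a centralizing sequence of projections, and let $\Pi_\nu$ be the projection $\eta\mapsto p_\nu\eta p_\nu+p_\nu^\perp\eta p_\nu^\perp$. Consider any subsequence along which $p_\nu$ and $\Pi_\nu$ converge weakly. The first limit is a scalar, and the second is a positive contraction $T$. The unitaries $u_\nu=p_\nu+ip_\nu^\perp$ satisfy
\[
u_\nu\eta u_\nu^*=\Pi_\nu\eta+i(\eta p_\nu-p_\nu\eta),
\]
so $T\in\mK$. Then the projection $\lim_kT^k$ is in $\mK$, and therefore $T\xi=\xi$. It follows that
\[
\|p_\nu\xi-\xi p_\nu\|^2=\langle(1-\Pi_\nu)\xi,\xi\rangle\to0.
\]
The projections span a norm dense subspace of $M_\omega$, so (C3) gives $\xi\in H^{\rm c}$.
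\end{proof}

\begin{rem}
For this sequence, $\|u_\nu\xi-\xi u_\nu\|\to\sqrt2\,\dist(\xi,H^{\rm c})$ for all $\xi\in H$. If $M_\omega\neq\C$, no larger constant is attainable in all bimodules. Indeed, for $H=L^2(M)\oti L^2(M)$ the set $\mK$ consists of non-negative scalars, not all equal to $1$.
\end{rem}

For a homomorphism $\rho$ of $M$, let $H_\rho$ be $\rho(1)L^2(M)$ with the actions $x\cdot\xi\cdot y=\rho(x)\xi y$. Then $H_\rho^{\rm c}=c_\rho L^2(M)$ for a projection $c_\rho\in\rho(M)'\cap M$. By (C1), $c_\rho$ is the largest projection $c\leq\rho(1)$ such that
\[
(\rho(x_\nu)-x_\nu)c\to0\quad\text{strongly for all centralizing }(x_\nu)_\nu.
\]
We say that $\rho$ is \emph{centrally trivial} if $c_\rho=\rho(1)$. For unital $\rho$ this means $\rho\in\Cnd(M)$.

\section{Modular endomorphisms of arbitrary index}

In this section $M$ is any factor. Its core $\tM$ is generated by $M$ and the unitaries $h_\psi^{it}$ implementing $\sigma_t^\psi$, where $\psi$ is a faithful normal state. The dual action satisfies $\theta_s(h_\psi)=e^{-s}h_\psi$ and $\tM^\theta=M$. Its restriction to $Z:=Z(\tM)$ is the ergodic flow $F^M$. We need three further facts.
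\begin{itemize}
\item $M'\cap\tM=Z$ \cite[Theorem II.5.1]{CT}.
\item Every continuous unitary $\theta$-cocycle in $\tM$ is a coboundary \cite[Theorem III.5.1]{CT}.
\item The canonical trace satisfies $\tau(1_{(r,\infty)}(h_\psi))=1/r$ for $r>0$ \cite{Ha1}.
\end{itemize}

\subsection{Intertwiners in the core}

For a homomorphism $\rho$ of $M$, we put
\[
\mX_\rho=\{V\in\tM\mid\rho(x)V=Vx\text{ for all }x\in M\},
\]
and we let $e_\rho$ be the supremum of the range projections of the elements of $\mX_\rho$.

\begin{lem}\label{lem:easy}
One has $e_\rho\in\rho(M)'\cap M$ and $e_\rho\leq c_\rho$.
\end{lem}
\begin{proof}
Since $\mX_\rho$ is $\theta$-invariant, $e_\rho\in M$. For $u\in U(M)$, the element $\rho(u)V=Vu$ has the same range as $V$. Hence $e_\rho\leq\rho(1)$, and $e_\rho$ commutes with $\rho(M)$.

For the inequality we follow \cite[Lemma 4.11]{MT}. Let $(x_\nu)_\nu$ be centralizing. In the regular representation $\tM\subset M\oti B(L^2(\R))$, the element $x_\nu$ is the function $t\mapsto\sigma_{-t}^\psi(x_\nu)$. By (C2) and dominated convergence, it differs from $x_\nu\oti1$ by a strongly* null sequence. As $(x_\nu\oti1)_\nu$ is centralizing, (C1) gives
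\begin{equation}\label{eq:core}
[x_\nu,X]\to0\quad\text{strongly* for all }X\in\tM.
\end{equation}
Thus $(\rho(x_\nu)-x_\nu)V=[V,x_\nu]\to0$ strongly for $V\in\mX_\rho$.
\end{proof}

\begin{defn}
An endomorphism $\rho$ is \emph{modular} if $\mX_\rho$ contains isometries $(V_i)_{i=1}^n$, $1\leq n\leq\infty$, with $\sum_iV_iV_i^*=1$. Such a family is called an \emph{implementing system}.
\end{defn}

\begin{lem}\label{lem:system}
An endomorphism $\rho$ is modular if and only if $e_\rho=1$. The size $n=n(\rho)$ of an implementing system depends only on $\rho$.
\end{lem}
\begin{proof}
Modularity clearly gives $e_\rho=1$. Conversely, assume $e_\rho=1$, and let $\mB$ be the relative commutant of $\{x\oplus\rho(x)\mid x\in M\}$ in $M_2(\tM)$. Its $(1,1)$-corner is $Z$ and its $(2,1)$-corner is $\mX_\rho$. So $e_{11}$ is an abelian projection of $\mB$ with central support $1$. Hence $\mB$ is of type I, and its center is $\theta$-equivariantly isomorphic to $Z$. By ergodicity, the $\theta$-invariant projection $e_{22}$ has constant rank $n$. Implementing systems correspond to decompositions of $e_{22}$ into copies of $e_{11}$, so they exist and have size $n$.
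\end{proof}

If $M$ is semifinite, then $\tM=M\oti L^\infty(\R)$. Evaluating an implementing system at almost any point shows that the modular endomorphisms are the inner ones, that is, those with an implementing system in $M$.

\subsection{Cocycles of the flow of weights}

Let $\ell^2_n$ be the Hilbert space of dimension $n\leq\infty$. We denote by $H^1(F^M,U(n))$ the set of cohomology classes of strongly continuous unitary $(\theta\oti\id)$-cocycles in $Z\oti B(\ell^2_n)$. An implementing system $V$ defines such a cocycle by
\[
c(s)_{ij}=V_i^*\theta_s(V_j).
\]
These entries are central, so the endomorphism $\rho_V=\sum_iV_i(\,\cdot\,)V_i^*$ of $\tM$ commutes with $\theta$. The next proof is Izumi's, with $n=\infty$ allowed.

\begin{prop}\label{prop:cocycle}
If $M$ is infinite, then $[\rho]\mapsto[c]$ is a bijection from the set of modular sectors onto $\bigsqcup_{1\leq n\leq\infty}H^1(F^M,U(n))$.
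\end{prop}
\begin{proof}
The implementing systems of $\rho$ are obtained from a given one by multiplying by unitary matrices over $Z$. Their cocycles therefore fill one cohomology class, which is unchanged when $\rho$ is replaced by $\Ad u\circ\rho$. If systems $V$ and $V'$ for $\rho$ and $\rho'$ have the same cocycle, then $u=\sum_iV_i'V_i^*$ is a $\theta$-invariant unitary, and $\rho'=\Ad u\circ\rho$.

Given a cocycle $c$, take isometries $(S_i)_{i=1}^n$ in $M$ with $\sum_iS_iS_i^*=1$. The $\theta$-cocycle $\sum_{i,j}S_ic(s)_{ij}S_j^*$ equals $W^*\theta_s(W)$ for some $W\in U(\tM)$. Then $V_i=WS_i$ satisfies $V_i^*\theta_s(V_j)=c(s)_{ij}$. So $\rho_V$ commutes with $\theta$ and restricts to a modular endomorphism of $M$ with cocycle $c$.
\end{proof}

For $M$ of type III, \cite[Theorem 3.3]{Iz} states that the sectors which are modular in Izumi's sense correspond in this way to the classes with $n<\infty$, and that their statistical dimension is $n$. So they are exactly our modular sectors with $n(\rho)<\infty$. In particular, $n(\rho)<\infty$ implies finite index. This is also clear in the semifinite case.

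\subsection{Left inverses}

\begin{prop}\label{prop:left}
Let $M$ be infinite and $\rho\in\End(M)_{\rm m}$. Then $\rho$ has a left inverse if and only if it is a direct sum of modular endomorphisms $\rho_k$ with $n(\rho_k)<\infty$. It has finite index if and only if $n(\rho)<\infty$.
\end{prop}
\begin{proof}
Suppose that $\rho=\sum_kS_k\rho_k(\,\cdot\,)S_k^*$ is such a direct sum, and let $\phi_k$ be a left inverse of $\rho_k$. A convex combination of the maps $\phi_k(S_k^*\,\cdot\,S_k)$ with positive weights is a left inverse of $\rho$.

Conversely, let $\phi$ be a left inverse, $\vph$ a faithful normal state, and $\psi=\vph\circ\phi$. Since $\rho\circ\phi$ is a $\psi$-preserving conditional expectation, $\sigma_t^\psi\circ\rho=\rho\circ\sigma_t^\vph$. Fix an implementing system $V$. The isomorphism $X\mapsto(V_i^*XV_j)_{ij}$ from $\tM$ onto $\tM\oti B(\ell^2_n)$ carries $\rho_V(X)$ to $X\oti1$, $\tau$ to $\tau\oti\Tr$, and $\rho(M)'\cap\tM$ onto $Z\oti B(\ell_n^2)$.

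The unitaries $\rho_V(h_\vph^{-it})h_\psi^{it}$ are $\theta$-invariant. They commute with $\rho(M)$, hence with $\rho_V(\tM)$. So they form a one-parameter group $b^{it}$ in $\rho(M)'\cap M$, and $h_\psi=b\,\rho_V(h_\vph)$ with commuting factors.

Let $r>0$ and $e=1_{(r,\infty)}(b)$. The rank $\sum_iV_i^*eV_i$ of $e$ over $Z$ is $\theta$-invariant, because $\theta_s$ conjugates the matrix $(V_i^*eV_j)_{ij}$ by $c(s)^*$. Hence it is a constant $m\leq\infty$, and
\[
1=\tau(1_{(1,\infty)}(h_\psi))\geq\tau\big(e\,\rho_V(1_{(1/r,\infty)}(h_\vph))\big)=mr.
\]
Thus $1$ is a sum of non-zero spectral projections $e_k$ of $b$ with finite constant ranks $m_k$. Each $e_k$ is the sum of the range projections of $m_k$ isometries in $\mX_\rho$. It is also infinite in $M$, so $e_k=S_kS_k^*$ for an isometry $S_k\in M$. Then $\rho_k=S_k^*\rho(\,\cdot\,)S_k$ is modular with $n(\rho_k)=m_k$.

If $\rho$ has finite index, then it has a left inverse and $\rho(M)'\cap M$ is finite dimensional. So the sum is finite, and $n(\rho)<\infty$.
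\end{proof}

\section{Centrally trivial endomorphisms of hyperfinite factors}

The goal of this section is the following theorem.

\begin{thm}\label{thm:hyp}
Let $M$ be a hyperfinite factor. Then $c_\rho=e_\rho$ for every homomorphism $\rho$ of $M$. Consequently, statements \textup{(1)--(3)} of the Main Theorem hold for $M$.
\end{thm}

\subsection{Extension of intertwiners}

Let $N\subset\mM$ be von Neumann algebras and $\rho\colon N\to\mM$ a normal $*$-homomorphism. We say that $W\in\mM$ \emph{intertwines} a subset of $N$ if $\rho(x)W=Wx$ for all $x$ in that subset.

\begin{lem}\label{lem:extend}
\begin{enumerate}
\item Let $e\in N$ be a projection, and suppose that $W=We$ intertwines $eNe$. Then some $V\in\mM$ intertwines $N$ and satisfies $Ve=W$ and $\|V\|\leq\|W\|$.
\item Let $A\subset N$ be a unital finite dimensional $*$-subalgebra. If a non-zero element intertwines $A'\cap N$, then a non-zero element intertwines $N$.
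\end{enumerate}
\end{lem}
\begin{proof}
(1) Take partial isometries $v_i\in N$ such that $v_0=e$, $v_i^*v_i\leq e$, and $\sum_iv_iv_i^*$ is the central support of $e$. Put $V=\sum_i\rho(v_i)Wv_i^*$. The terms have orthogonal left supports and orthogonal right supports, so $\|V\|\leq\|W\|$ and $Ve=W$. For $x\in N$,
\[
\rho(x)V=\sum_{i,j}\rho(v_j)\rho(v_j^*xv_i)Wv_i^*=\sum_{i,j}\rho(v_j)Wv_j^*xv_iv_i^*=Vx.
\]

(2) Let $W\neq0$ intertwine $A'\cap N$. For some minimal central projection $z$ of $A$ we have $\rho(z)Wz=Wz\neq0$. If $(e_{ij})$ are matrix units of $Az$, then some $\rho(e_{1i})We_{j1}$ is non-zero. It intertwines $(A'\cap N)e_{11}=e_{11}Ne_{11}$, and (1) applies.
\end{proof}

\subsection{Approximation of normal functionals}

Hyperfiniteness enters only through the next lemma.

\begin{lem}\label{lem:approx}
Let $M$ be a hyperfinite factor, $\mF\subset M_*$ a finite set, and $\delta>0$. There are a faithful normal state $\psi$, a unital finite dimensional $*$-subalgebra $A\subset M_\psi$, and an increasing sequence of finite von Neumann subalgebras $N_m$ generating $A'\cap M$, such that
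\begin{enumerate}
\item for each $\chi\in\mF$ there is $a_\chi\in A$ with $\|\chi-a_\chi\psi\|<\delta$,
\item each $N_m$ is globally $\sigma^\psi$-invariant, and $N_m'\cap M\subset M_\psi$.
\end{enumerate}
\end{lem}
\begin{proof}
By \cite{C3,Ha2,Kr}, $M$ is the von Neumann algebra of a non-singular equivalence relation on a standard probability space $(X,\mu)$ which is an increasing union of Borel subrelations $\mathcal R_n$ with finite classes. Let $M_n\subset M$ be the algebra of $\mathcal R_n$, and $E$ the expectation onto $L^\infty(X)$. The $M_n$ are finite of type I, and they generate $M$.

Regard the elements of $M$ as kernels on the relation \cite{FM}. The $\mathcal R_n$-invariant functions separate the $\mathcal R_n$-classes, so $Z(M_n)'\cap M=M_n$. For a probability measure $\mu'\sim\mu$, the modular group of $\mu'\circ E$ multiplies kernels by imaginary powers of the Radon--Nikodym cocycle. It therefore preserves every $M_m$, and it is trivial on $M_n$ if $\mu'$ is $\mathcal R_n$-invariant.

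The functionals $b(\mu\circ E)$ with $b\in\bigcup_nM_n$ are dense in $M_*$. Fix $n$ so that each $\chi\in\mF$ is at distance less than $\delta$ from $M_n(\mu\circ E)$. Choose an $\mathcal R_n$-invariant probability measure $\mu'\sim\mu$, and put $\psi=\mu'\circ E$. Since $\mu\circ E$ is in the closure of $L^\infty(X)\psi$, each $\chi$ is at distance less than $\delta$ from $M_n\psi$. Now $M_n$ is generated by an increasing sequence of unital finite dimensional $*$-subalgebras, so one of them, $A$, satisfies (1).

Put $N_m=A'\cap M_m$ for $m\geq n$. These algebras are $\sigma^\psi$-invariant, and averaging over $U(A)$ shows that they generate $A'\cap M$. They contain $Z(M_n)$, so $N_m'\cap M\subset M_n\subset M_\psi$.
\end{proof}

\subsection{Construction of an intertwiner}

\begin{prop}\label{prop:key}
Let $M$ be a hyperfinite factor and $\rho$ a non-zero centrally trivial homomorphism of $M$. Then $\mX_\rho\neq0$.
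\end{prop}
\begin{proof}
\textbf{Step I}. We fix the data that will not depend on $m$.

Let $\vph$ be a normal state with $\vph(\rho(1))=1$. By central triviality, $\vph(\rho(u_\nu)u_\nu^*)\to1$ for every centralizing sequence of unitaries. Hence there are a finite set $\mF\ni\vph$ and $0<\delta<1$ such that
\begin{equation}\label{eq:three}
\re\vph(\rho(u)u^*)\geq3/4\quad\text{for all }u\in\mU(\mF,\delta).
\end{equation}
Apply Lemma \ref{lem:approx} to $\mF$ and $\delta/4$, obtaining $\psi$, $A$, $N_m$ and $a_\chi$. Choose $\vep>0$ and $r\in\N$ such that
\[
\vep\|a_\chi\|<\delta/4\quad(\chi\in\mF),\qquad 2\|a_\vph\|r^{-1/2}\leq1/4.
\]

Represent $\tM$ on $L^2(M)\oti L^2(\R)$ so that $x\in M$ acts as $x\oti1$ and $h_\psi^{it}$ acts as $\Delta_\psi^{it}\oti e^{itD}$, where $D$ is multiplication by the variable. Put $\ell=\log h_\psi$. Let $\zeta=\xi_\psi\oti g$, where $g$ is a unit vector supported in $[0,\vep/r]$. Then $1_{[0,\vep/r]}(\ell)\zeta=\zeta$, and $\zeta$ implements $\psi$ on $M$. Define $\Phi\in\tM_*$ by
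\[
\Phi(X)=\langle X\zeta,a_\vph^*\zeta\rangle.
\]
Since $a_\vph\in M_\psi$, the restriction of $\Phi$ to $M$ is $a_\vph\psi$.

For each $m$ we will find a contraction $W_m\in\tM$ which intertwines $N_m$ and satisfies $\re\Phi(W_m)\geq1/4$. We fix $m$ in Steps II--IV.

\noindent\textbf{Step II}. We find a subalgebra of $N_m$ whose unitaries lie in $\mU(\mF,\delta)$.

As $N_m$ is finite and $\sigma^\psi$-invariant, $\sigma_t^\psi=\Ad e^{itk}$ on $N_m$ for a self-adjoint operator $k$ affiliated with $N_m$. Note that $k$ is affiliated with $M_\psi$. The $r$ sets $s+\vep\Z+[0,\vep/r)$, for $s=0,\vep/r,\dots,(r-1)\vep/r$, partition $\R$. So we can choose $s$ with
\begin{equation}\label{eq:shift}
\psi\big(1_{s+\vep\Z+[0,\vep/r)}(k)\big)\leq1/r.
\end{equation}
For $j\in\Z$ put
\[
I_j=[s+j\vep,s+(j+1)\vep),\qquad q_j=1_{I_j}(k),
\]
and let $B=\bigoplus_jq_jN_mq_j$.

Let $k'=\sum_j(s+j\vep)q_j$ and $\psi'=e^{k'-k}\psi$. Since $e^{-\vep}\leq e^{k'-k}\leq1$, we have $\|\psi-\psi'\|\leq\vep$. Hence $\|\chi-a_\chi\psi'\|<\delta/2$ for $\chi\in\mF$. On $N_m$ we have $\sigma_t^{\psi'}=\Ad e^{itk'}$, so $B\subset A'\cap M_{\psi'}$. Thus $B$ commutes with every $a_\chi\psi'$, and $U(B)\subset\mU(\mF,\delta)$.

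\noindent\textbf{Step III}. We construct one intertwiner of $N_m$ for each $j$.

The maps $x\mapsto\rho(u)xu^*$, $u\in U(B)$, preserve the $\sigma$-weakly closed convex hull of $\{\rho(u)u^*\mid u\in U(B)\}$, and on it they preserve the norm $\psi'(x^*x)^{1/2}$. They therefore fix its unique element $w$ of least norm. This $w$ is a contraction in $M$ which intertwines $B$. By \eqref{eq:three} and $\|\vph-a_\vph\psi\|<1/4$,
\begin{equation}\label{eq:half}
\re\Phi(w)\geq1/2.
\end{equation}
Lemma \ref{lem:extend} (1), applied to $wq_j$, gives contractions $V_j\in M$ which intertwine $N_m$ and satisfy $V_jq_j=wq_j$.

\noindent\textbf{Step IV}. We glue the $V_j$ together in the core.

The operators $k$ and $\ell$ commute strongly, and $e^{it(k-\ell)}$ commutes with $N_m$. It also commutes with $N_m'\cap M$, because that algebra lies in $M_\psi$. Put $f_j=1_{I_j}(k-\ell)$. Since $V_i^*V_j\in N_m'\cap M$, we get
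\[
(V_if_i)^*(V_jf_j)=V_i^*V_jf_if_j=0\quad\text{for }i\neq j.
\]
Hence $W_m=\sum_jV_jf_j$ converges strongly to a contraction which intertwines $N_m$.

The projection $p=\sum_jq_jf_j$ satisfies
\[
W_mp=\sum_jV_jq_jf_j=wp.
\]
In the joint spectral calculus of $k$ and $\ell$, it corresponds to the set where $k$ and $k-\ell$ lie in the same interval $I_j$. When $0\leq\ell\leq\vep/r$, this can fail only if $k\in s+\vep\Z+[0,\vep/r)$. Therefore \eqref{eq:shift} gives $\|(1-p)\zeta\|^2\leq1/r$, and
\[
|\Phi(W_m)-\Phi(w)|\leq\|a_\vph\|\,\|(W_m-w)(1-p)\zeta\|\leq1/4.
\]
By \eqref{eq:half}, $\re\Phi(W_m)\geq1/4$.

\noindent\textbf{Step V}. We pass to the limit.

Let $W$ be a $\sigma$-weak cluster point of $(W_m)_m$. Then $\Phi(W)\neq0$. Moreover $W$ intertwines every $N_m$, and hence $A'\cap M$ by normality of $\rho$. Lemma \ref{lem:extend} (2) gives $\mX_\rho\neq0$.
\end{proof}

\noindent$\bullet$ \textit{Proof of Theorem \ref{thm:hyp}.}

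By Lemma \ref{lem:easy}, $f=c_\rho-e_\rho$ is a projection in $\rho(M)'\cap M$. Suppose $f\neq0$. Then $f\rho(\,\cdot\,)$ is a non-zero centrally trivial homomorphism. Proposition \ref{prop:key} gives a non-zero $V=fV$ in $\mX_\rho$, contrary to $fe_\rho=0$. Hence $c_\rho=e_\rho$.

Statement (1) now follows from Lemma \ref{lem:system}, and (3) from Propositions \ref{prop:cocycle} and \ref{prop:left}. For (2), take the sequence of Proposition \ref{prop:limit} for $H_\rho$. By (C1), for $a\in M$ and $\xi,\eta\in L^2(M)$,
\[
\lim_\nu\langle\rho(u_\nu)au_\nu^*\xi,\eta\rangle=\lim_\nu\langle\rho(u_\nu)a\xi u_\nu^*,\eta\rangle=\langle e_\rho a\xi,\eta\rangle.
\]
\hfill$\Box$

\begin{cor}
Let $M$ be a hyperfinite factor.
\begin{enumerate}
\item If $M$ is semifinite, every centrally trivial endomorphism is inner.
\item If $M$ is of type III$_1$ (resp.\ III$_\lambda$, $0<\lambda<1$), the centrally trivial sectors correspond to the equivalence classes of non-zero unitary representations of $\R$ (resp.\ $\Z$). A left inverse exists exactly when the representation has pure point spectrum.
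\end{enumerate}
\end{cor}
\begin{proof}
Part (1) follows from the observation after Lemma \ref{lem:system}. In (2) the flow is transitive, so classes of cocycles are classes of representations of the stabilizer. This correspondence respects direct sums.
\end{proof}

\begin{cor}
Let $\Psi$ be a normal unital completely positive map on an infinite hyperfinite factor $M$. Then $\Psi(x_\nu)-x_\nu\to0$ strongly* for all centralizing sequences if and only if there are $a_i\in\tM$ with $\Psi(x)=\sum_ia_i^*xa_i$ for all $x\in M$.
\end{cor}
\begin{proof}
Write $\Psi=v^*\rho(\,\cdot\,)v$ in Stinespring form, with $\rho\in\End(M)$ and an isometry $v\in M$. Under the first condition, every centralizing sequence of unitaries satisfies
\[
|\rho(u_\nu)v-vu_\nu|^2=2-2\re(u_\nu^*\Psi(u_\nu))\to0\quad\text{weakly}.
\]
So $v=c_\rho v=e_\rho v$. Cutting by $e_\rho$, we may assume that $\rho$ is modular, and we put $a_i=V_i^*v$.

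Conversely, take isometries $S_i\in M$ with $\sum_iS_iS_i^*=1$. Then $a=\sum_iS_ia_i$ is an isometry in $\tM$, and $\Psi=a^*\rho_S(\,\cdot\,)a$. Apply Lemma \ref{lem:easy} and \eqref{eq:core}.
\end{proof}

\section{Non-hyperfinite factors}

In this section we prove the last assertion of the Main Theorem.

\begin{thm}\label{thm:nonhyp}
There is a type II$_1$ factor $P\supset L(\F)$ with the following properties.
\begin{enumerate}
\item For every $P$-bimodule $H$, the bimodule $H^{\rm c}$ is generated by central vectors, and so is a multiple of $L^2(P)$.
\item If $Q$ is $\C$ or an infinite hyperfinite factor, the conclusions of Theorem \ref{thm:hyp} hold for $P\oti Q$.
\end{enumerate}
\end{thm}

The factor $P\oti Q$ contains $L(\F)$ with expectation, so it is not hyperfinite. Its flow of weights is that of $Q$, which can be any ergodic flow \cite{Kr}.

\subsection{Inner parts of bimodules}

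Let $N$ be a finite factor and $H$ an $N$-bimodule. For a von Neumann subalgebra $K\subset N$, let $E_K$ be the projection onto the $K$-central vectors. It lies in the weakly closed convex hull of $\Ad U(K)$. For a subfactor $K$, let $I_K$ be the projection onto the closed span of $KE_KH$. It is a $K$-bimodule map.

\begin{lem}\label{lem:inner}
\begin{enumerate}
\item If $K$ is a subfactor and $A\subset K$ is a unital finite dimensional $*$-subalgebra, then $E_{A'\cap K}\leq I_K$. In particular, $I_K=1$ if $K$ is a matrix algebra.
\item If $N=K_1\oti\dots\oti K_r$, then the $I_{K_i}$ are commuting $N$-bimodule maps with product $I_N$.
\item In the situation of \textup{(2)}, let $T$ be in the weakly closed convex hull of $\Ad U(N)$. Then $\|T(1-I_N)\|\leq\max_i\|T(1-I_{K_i})\|$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Otherwise the $K$-bimodule $\ker I_K$ contains a non-zero $(A'\cap K)$-central vector $\xi$. As in Lemma \ref{lem:extend}, some $\eta=e_{1i}\xi e_{j1}$ is non-zero and $e_{11}Ke_{11}$-central, and then $\sum_lv_l\eta v_l^*$ is non-zero and $K$-central. Here finitely many $v_l$ suffice, since $K$ is a finite factor. This vector lies in $\ker I_K$, which is absurd.

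(2) The projection $I_{K_i}$ is the supremum of the conjugates of $E_{K_i}$ under the left action of $U(K_i)$. So it lies in the von Neumann algebra generated by the two actions of $K_i$. These algebras commute for different $i$, and $\prod_iE_{K_i}=E_N$. The assertions follow.

(3) The operator $T$ commutes with each $I_{K_i}$. Hence it is reduced by the projections $I_{K_1}\cdots I_{K_{i-1}}(1-I_{K_i})$, whose sum is $1-I_N$.
\end{proof}

\subsection{An embedding of the free group factor}

Let $S=\{a,b\}$ be the free generating set of $\F$.

\begin{prop}\label{prop:step}
For every $0<\delta\leq1$ there are a matrix algebra $B$, an integer $n$, and a unital trace preserving embedding $\pi\colon L(\F)\to B\oti L(\F)^{\oti n}$ with the following property. Let $L\supset L(\F)$ be a type II$_1$ factor and $H$ a bimodule over $N=B\oti L^{\oti n}$. Then the weakly closed convex hull of
\[
\{\Ad u\mid u\in U(N),\ \|[u,\pi(s)]\|_2\leq\delta\text{ for }s\in S\}
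\]
contains an operator $T$ with $\|T(1-I_N)\|\leq1/2$.
\end{prop}
\begin{proof}
\textbf{Step I}. We choose a finite graph and some constants.

Put $\alpha=\delta^2/16$, and take an integer $k\geq1/\alpha$ with $(1-\alpha)^{k/2}\leq1/4$. By residual finiteness, $\F$ has a finite quotient $Y$ in which no non-empty reduced word of length at most $k$ is trivial. Let $\mE=S\times Y$ be the edge set of its Cayley graph, where $(s,y)$ joins $y$ to $sy$. Any set of at most $k$ edges is a forest. Since $|\mE|>k\geq1/\alpha$, we can choose positive integers $j$ and $q$ with
\[
\alpha\leq j/|\mE|\leq2\alpha,\qquad 2^{|\mE|}q^{-1/2}\leq1/4.
\]

\noindent\textbf{Step II}. We attach an involution to each edge, following the idea of \cite{HW,Sh}.

Let $\Lambda$ be the group of monomial $Y\times Y$ matrices whose non-zero entries lie in $\F$. For $e=(s,y)$, let $t_e\in\Lambda$ have the entry $s$ at $(sy,y)$, the entry $s^{-1}$ at $(y,sy)$, and the entry $1$ at $(y',y')$ for $y'\neq y,sy$. These involutions have two properties.
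\begin{enumerate}
\item[(a)] If $G\subset\mE$ and $|G|\leq k$, then $\{t_e\mid e\in G\}$ generates a finite group.
\item[(b)] If a path with successive edges $e_1,\dots,e_r$ spells an element $g\neq1$ of $\F$, then $t_{e_r}\cdots t_{e_1}\neq1$.
\end{enumerate}
For (a), since $G$ is a forest, there is a map $\beta\colon Y\to\F$ with $\beta(sy)=s\beta(y)$ for $(s,y)\in G$. Regard $\beta$ as a diagonal matrix. Then $\beta^{-1}t_e\beta$ is a permutation matrix for every $e\in G$. For (b), if the path starts at $y$, the $(gy,y)$-entry of the product is $g$.

The diagonal subgroup $\F^Y$ has index $d=|Y|!$ in $\Lambda$. Induction from this subgroup gives a trace preserving embedding
\[
L(\Lambda)\subset M_d(\C)\oti L(\F)^{\oti Y}\subset K:=M_d(\C)\oti L^{\oti Y}.
\]

\noindent\textbf{Step III}. We define $\pi$.

Let $\Omega=\{1,\dots,q\}^{\mE}$. Write $B(\ell^2(\Omega))=\bigotimes_{e\in\mE}C_e$ with $C_e=M_q(\C)$, and let $p_z$, $z\in\Omega$, be its minimal diagonal projections. For each $w\in\Omega$ take a copy $K_w$ of $K$, containing copies $t_e^w$ of the $t_e$. Put
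\[
N=B(\ell^2(Y))\oti B(\ell^2(\Omega))\oti\bigotimes_{w\in\Omega}K_w.
\]
This has the form $B\oti L^{\oti n}$ with $n=|Y||\Omega|$. With $(f_{y,y'})$ the matrix units of $B(\ell^2(Y))$, define
\[
U_e=\sum_{z\in\Omega}p_z\oti\prod_{w:\,w_e=z_e}t_e^w,
\qquad
\pi(s)=\sum_{y\in Y}f_{sy,y}\oti U_{(s,y)}.
\]
The $U_e$ are self-adjoint unitaries, and $\pi$ extends to a unitary representation of $\F$ in $B\oti L(\F)^{\oti n}$.

Let $g\neq1$. The coefficient of $f_{gy,y}\oti p_z$ in $\pi(g)$ is an elementary tensor. Its component in $K_z$ is $t^z_{e_r}\cdots t^z_{e_1}$, where $e_1,\dots,e_r$ is the path from $y$ spelling $g$. By (b), this component has trace zero. Hence $\pi(g)$ has trace zero, and $\pi$ extends to a trace preserving embedding of $L(\F)$.

\noindent\textbf{Step IV}. We define $T$.

For $z,w\in\Omega$ put
\[
G(z,w)=\{e\in\mE\mid z_e=w_e\},\qquad
K_{z,w}=\{t_e^w\mid e\in G(z,w)\}'\cap K_w.
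\]
The algebra $\mN=\bigoplus_z\big(\C p_z\oti\bigotimes_wK_{z,w}\big)$ commutes with all $U_e$, hence with $\pi(S)$.

For $J\subset\mE$ with $|J|=j$, put $C_J=\bigotimes_{e\in J}C_e$. The coefficient of $p_z$ in $U_e$ depends only on $z_e$, so $C_J$ commutes with $U_e$ for $e\notin J$. Thus for $u\in U(C_J)$ and $v\in U(\mN)$,
\[
\|[uv,\pi(s)]\|_2^2=\|[u,\pi(s)]\|_2^2\leq4j/|Y|\leq16\alpha=\delta^2.
\]
Write $\mathbb E$ for the average over all such $J$. Then $T=\mathbb E\,E_{C_J}E_{\mN}$ lies in the required convex hull.

\noindent\textbf{Step V}. We estimate $T$.

By Lemma \ref{lem:inner}, it suffices to fix $w\in\Omega$ and a unit vector $\xi\in\ker I_{K_w}$, and to prove $\|T\xi\|\leq1/2$. Put $\eta=E_\mN\xi$. The vector $p_z\eta=\eta p_z$ is $K_{z,w}$-central and lies in $\ker I_{K_w}$. By (a) and Lemma \ref{lem:inner} (1), it vanishes when $|G(z,w)|\leq k$. So we have an orthogonal decomposition
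\[
\eta=\sum_{G\subset\mE,\ |G|>k}\eta_G,\qquad\eta_G=\sum_{z:\,G(z,w)=G}p_z\eta.
\]

Let $e\in G$, let $(g_{il})$ be the matrix units of $C_e$, and put $l=w_e$. Then $\eta_G=g_{ll}\eta_Gg_{ll}$, so
\[
E_{C_e}\eta_G=q^{-1}\sum_{i=1}^qg_{il}\eta_Gg_{li}.
\]
This vector has norm $q^{-1/2}\|\eta_G\|$. Hence $\|E_{C_J}\eta_G\|\leq q^{-1/2}$ whenever $J$ meets $G$. On the other hand, the proportion of sets $J$ disjoint from $G$ is at most $(1-j/|\mE|)^{|G|}\leq(1-\alpha)^k$. Therefore
\begin{align*}
\|T\xi\|&\leq\Big(\mathbb E\sum_{G\cap J=\emptyset}\|\eta_G\|^2\Big)^{1/2}+2^{|\mE|}q^{-1/2}\\
&\leq(1-\alpha)^{k/2}+1/4\leq1/2.\qedhere
\end{align*}
\end{proof}

\subsection{The inductive limit}

\mbox{}

\noindent$\bullet$ \textit{Proof of Theorem \ref{thm:nonhyp} (1).}

We construct type II$_1$ factors $P_m=A_m\oti L(\F)^{\oti r_m}$, with $A_m$ a matrix algebra, starting from $P_0=L(\F)$. Suppose that $P_0\subset\dots\subset P_m$ are given. Let $\Sigma_m$ be the finite generating set of $P_m$ formed by matrix units of $A_m$ and the $r_m$ copies of $S$. Choose $0<\delta_m\leq1$ so small that, for a unitary $u$ in any type II$_1$ factor containing $P_m$,
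\begin{equation}\label{eq:delta}
\max_{x\in\Sigma_m}\|[u,x]\|_2\leq\delta_m
\quad\Longrightarrow\quad
\max_{x\in\Sigma_0\cup\dots\cup\Sigma_m}\|[u,x]\|_2\leq2^{-m}.
\end{equation}
Let $B_m$, $n_m$ and $\pi_m$ be given by Proposition \ref{prop:step} for $\delta_m$. We embed $P_m$ by $\id\oti\pi_m^{\oti r_m}$ into
\[
P_{m+1}=A_m\oti\big(B_m\oti L(\F)^{\oti n_m}\big)^{\oti r_m}.
\]

Let $P$ be the tracial inductive limit, which is a type II$_1$ factor. Let $L_m$ be the limit obtained by applying $\pi_m,\pi_{m+1},\dots$ in the same way to a single copy of $L(\F)$. Then
\[
P=A_m\oti L_m^{\oti r_m},\qquad L_m=B_m\oti L_{m+1}^{\oti n_m}.
\]

Let $H$ be a $P$-bimodule, and let $\mW_m$ be the set of unitaries of $P$ satisfying the left side of \eqref{eq:delta}. Apply Proposition \ref{prop:step} to each of the $r_m$ copies of $L_m$, and let $T_m$ be the product of the resulting commuting contractions. Then $T_m$ lies in the weakly closed convex hull of $\Ad\mW_m$. By Lemma \ref{lem:inner}, $\|T_m(1-I_P)\|\leq1/2$.

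Every sequence $u_m\in\mW_m$ is centralizing by \eqref{eq:delta}. Hence $T_m\xi\to\xi$ for $\xi\in H^{\rm c}$, and
\[
\|(1-I_P)\xi\|=\lim_m\|T_m(1-I_P)\xi\|\leq\tfrac12\|(1-I_P)\xi\|.
\]
Thus $H^{\rm c}\subset I_PH$. The reverse inclusion holds because $H^{\rm c}$ is a subbimodule containing the central vectors.
\hfill$\Box$

\medskip
\noindent$\bullet$ \textit{Proof of Theorem \ref{thm:nonhyp} (2).}

Put $M=P\oti Q$. The proof of Theorem \ref{thm:hyp} used hyperfiniteness only through Proposition \ref{prop:key}. So it suffices to show $\mX_\rho\neq0$ for a non-zero centrally trivial homomorphism $\rho$ of $M$.

Centralizing sequences of $P$ and of $Q$ are centralizing in $M$. By (1), $H_\rho$ is therefore generated over $P$ by its $P$-central vectors. Put
\[
\mY=\{v\in M\mid\rho(x)v=vx\text{ for all }x\in P\}.
\]
Let $\psi$ be the tensor product of the trace of $P$ with a faithful normal state of $Q$. Since $\xi_\psi$ commutes with $P$, averaging over $U(P)$ shows that $E_P$ maps $\rho(1)M\xi_\psi$ into $\mY\xi_\psi$. Hence the range projections of the elements of $\mY$ have supremum $\rho(1)$. If $Q=\C$, we are done.

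Let $Q$ be infinite. By polar decomposition and maximality, there are partial isometries $v_i\in\mY$ with $\sum_iv_iv_i^*=\rho(1)$. Take isometries $S_i\in Q$ with orthogonal ranges, and put $v=\sum_iv_iS_i^*$. Then $v\in\mY$ and $vv^*=\rho(1)$.

For $y\in Q$, the element $\sigma(y)=v^*\rho(y)v$ lies in $P'\cap M=Q$. Thus $\sigma$ is a non-zero homomorphism of $Q$, and it is centrally trivial by (C1). Proposition \ref{prop:key} gives a non-zero $V\in\mX_\sigma\subset\widetilde Q$. In $\tM=P\oti\widetilde Q$ we have $v^*vV=V$ and
\[
\rho(xy)vV=vx\sigma(y)V=vVxy\quad\text{for }x\in P,\ y\in Q.
\]
So $vV$ is a non-zero element of $\mX_\rho$.
\hfill$\Box$

\begin{rem}\label{rem:last}
The factors of \cite{AG,Ma} have the form $M=N\rtimes\F$ for a trace preserving action. As $\F$ is not inner amenable, their centralizing sequences lie asymptotically in $N$. Hence $L^2(M)\oti_NL^2(M)$ is centrally trivial, although it has no non-zero central vector. So these factors do not satisfy Theorem \ref{thm:nonhyp} (1). We do not know an intrinsic description of the class of all factors for which $c_\rho=e_\rho$ always holds.
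\end{rem}

\end{document}
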